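\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bU}{\mathbf{\Upsilon}}
\newcommand{\uS}{\underline{\bS}}
\newcommand{\uP}{\underline{\bP}}
\newcommand{\ut}{\underline{\theta}}
\newcommand{\uT}{\underline{\Theta}}
\newcommand{\Q}{\mathrm{Q}}
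\newcommand{\fdr}{\mathsf{FDR}}
\newcommand{\pow}{\mathsf{PWR}}
\newcommand{\tp}{\mathsf{TP}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{A short proof of the power guarantee for knockoff filters
with correlated designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The knockoff filter controls false discoveries, but that guarantee does not say
how many relevant variables it finds. For correlated Gaussian predictors, a
theorem of Liu and Rigollet states that, under a distributional limit
assumption, the power is close to one when most diagonal entries of the
precision matrix of the predictors and their knockoffs are small. It also states
that, with more than two samples per predictor, the bound can be made
independent of the effective noise level of the limit. We give a short proof of
both assertions. The first reduces to one deterministic counting inequality. The
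second was originally derived from a fixed-point equation supplied by the
replica method. We obtain it from a finite-sample second moment bound for the
debiased Lasso, valid for every invertible covariance matrix.
\end{abstract}

\section{Introduction}

A variable selection method should report few irrelevant variables and miss few
relevant ones. We study the second requirement in the Gaussian linear model of
Liu and Rigollet~\cite{LR19},
\begin{equation}\label{eq:model}
\bY=\bX\theta+\xi,\qquad \xi\sim\cN(0,n\sigma^2\bI_n).
\end{equation}
Here $\theta\in\R^p$ is unknown, the $n$ rows of $\bX$ are i.i.d.\
$\cN(0,\bS)$ and independent of $\xi$, and $n/p\to\delta\in(0,\infty)$. The
false discovery rate $\fdr$ of a method is the expected fraction of its selected
indices that have $\theta_j=0$. If $\tp$ is the number of selected indices with
$\theta_j\ne0$, its power is $\pow:=\E[\tp/\|\theta\|_0]$.

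The methods considered here use the Lasso with a fixed parameter $\lambda\ge0$
and its debiased version~\cite{JM14}. With $\bP:=\bS^{-1}$, these are
\begin{equation}\label{eq:lasso}
\hat\theta\in\argmin_{v}\Big\{\frac1{2n}\|\bY-\bX v\|^2+\lambda\|v\|_1\Big\},
\qquad
\hat\theta^u:=\hat\theta+\frac{\bP\bX^\top(\bY-\bX\hat\theta)}{n-\|\hat\theta\|_0}.
\end{equation}
The knockoff filter~\cite{BC15,CFJL18} compares each predictor with an
artificial copy. The version analyzed in~\cite{LR19}, with budget $q\in(0,1)$,
runs as follows.
\begin{enumerate}
\item {\bf Augment.} Draw $\tilde\bX$, independently of $\bY$ given $\bX$, so
that $[\bX,\tilde\bX]$ has i.i.d.\ $\cN(0,\uS)$ rows. The matrix $\uS$ is
invertible and is unchanged when indices $j$ and $j+p$ are exchanged. Then
\eqref{eq:model} also holds with design $[\bX,\tilde\bX]$, coefficients
$\ut:=(\theta,0)\in\R^{2p}$ and precision matrix $\uP:=\uS^{-1}$.
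\item {\bf Score.} Compute \eqref{eq:lasso} in the augmented model and set
$\Delta_j:=|\hat{\ut}^u_j|-|\hat{\ut}^u_{j+p}|$ for $j\in[p]$.
\item {\bf Calibrate.} With $\cD:=\{|\Delta_j|:j\in[p]\}\setminus\{0\}$ and
$\min\emptyset=\infty$, set
\begin{equation}\label{eq:T}
T:=\min\Big\{t\in\cD:
\frac{\#\{j:\Delta_j\le-t\}}{\#\{j:\Delta_j\ge t\}\vee1}\le q\Big\}.
\end{equation}
\item {\bf Select.} Report every $j$ with $\Delta_j\ge T$.
\end{enumerate}
The main theorem of Liu and Rigollet \cite[Theorem~5]{LR19} says that this
procedure has power close to one when the empirical distribution of the diagonal
of $\uP$ is close to a point mass at zero. Its first assertion gives a bound
that involves an effective noise level $\tau$. Its second assertion removes
$\tau$ when $\delta>2$.

\medskip
\noindent{\bf Our contribution.}
We prove both assertions, with no additional hypothesis
(Theorem~\ref{thm:main}). The filter enters the proof through a single
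inequality, valid for every data set and every $t>0$:
\begin{equation}\label{eq:count}
\tp\;\ge\;\#\{j\in[p]:|\theta_j|>3t\}
-\Big(1+\frac1q\Big)\,\#\{j\in[2p]:|\hat{\ut}^u_j-\ut_j|\ge t\}.
\end{equation}
The first assertion follows by taking limits in \eqref{eq:count}. For the
second, we show that each coordinate of the debiased Lasso has mean squared
error at most a constant times the corresponding diagonal entry of the precision
matrix. Beyond textbook facts, the only outside input is Stein's second moment
inequality for Gaussian integration by parts. We need no fixed-point equation,
Gaussian comparison theorem or eigenvalue estimate.

The same lemmas give the result of~\cite{LR19} on the thresholded Lasso
(Theorem~\ref{thm:lasso}). We also include a short argument for the accompanying
converse, with its hypotheses made explicit (Proposition~\ref{prop:conv}).

\medskip
\noindent{\bf Notation.}
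We use $[p]$ for $\{1,\dots,p\}$, $\|\cdot\|$ for the Euclidean norm,
$\|\cdot\|_F$ for the Frobenius norm, and $\|v\|_0$ for the number of nonzero
entries of $v$. The columns of $\bX$ indexed by $S$ form the matrix $\bX_S$. The
law of a random variable $\Theta$ is $\mu_\Theta$, and $\Q$ is the upper tail
function of $\cN(0,1)$. Dependence on $p$ is usually suppressed, and
unlabeled limits are taken as $p\to\infty$.

\section{Existing work}\label{sec:existing}

For independent predictors, the power of knockoffs at fixed $n/p$ is studied
in~\cite{WBC17,WJ20}. For correlated predictors, \cite{FDLL20} deduces high
power from Lasso error bounds under eigenvalue conditions, \cite{SJ22} proves a
low-dimensional consistency result for knockoffs that minimize $\tr\uP$, and
\cite{KLM20} treats rare and weak signals. We know of no proof of
\cite[Theorem~5]{LR19} other than the original one. Three earlier arguments are
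close to ours.

\medskip
\noindent{\sc The threshold:}
The idea of comparing $T$ with a deterministic level, and our choice of that
level, come from \cite[Appendix~C]{LR19}. That proof takes separate limits for
the negative scores, the underestimated signals and the overestimated knockoffs.
It imports a false negative analysis from \cite[Appendix~A]{LR19}, and its
constant is defined by cases according to the size of $q$.
Inequality~\eqref{eq:count} replaces these steps.

\medskip
\noindent{\sc The noise level:}
To bound $\tau$, \cite[Appendix~A]{LR19} quotes from~\cite{JM14} the equation
\begin{equation}\label{eq:replica}
\tau^2=\sigma^2+\lim\frac1n\E\|\bS^{1/2}(\eta-\theta)\|^2 .
\end{equation}
Here $\eta$ minimizes
$\frac12\|\bS^{1/2}(\theta-v)+\tau\bZ\|^2+\mathsf d\lambda\|v\|_1$ over $v$, the
vector $\bZ$ is standard Gaussian, and $\mathsf d=(1-\|\hat\theta\|_0/n)^{-1}$.
For general $\bS$ in this regime, \cite{JM14} obtains \eqref{eq:replica} by the
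replica method, and it is not among the hypotheses of the theorem. A rigorous
counterpart was later proved in~\cite{CMW23}, by a long Gaussian comparison
argument that requires $\bS$ to be well conditioned. The deduction
in~\cite{LR19} also drops the factor $\tau^2$ from $\E\|\tau\bZ\|^2$. With that
factor restored, it bounds $\tau$ only when there are more than $16$ samples per
column. This slip is easy to repair, as we note at the end of
Appendix~\ref{app:lemmas}, but our proof avoids \eqref{eq:replica} altogether.

\medskip
\noindent{\sc Debiasing by Stein's formula:}
Bellec and Zhang \cite{BZ21,BZ23} express the error of a debiased estimator
through the divergence of the residual with respect to the design, and compute
its variance by the second order Stein formula; see in particular
\cite[Section~1.2]{BZ23}. We take this device from them and rederive the Lasso
case. Their goal is asymptotic normality, which takes much more work. We need
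only an upper bound, and for that the optimality condition of the Lasso and one
chi-squared moment suffice.

\section{Overview of the main results}\label{sec:overview}

In this section the model \eqref{eq:model} has $m$ columns and
$n/m\to\gamma$. The plain Lasso corresponds to $(m,\gamma)=(p,\delta)$ and the
augmented model to $(m,\gamma)=(2p,\delta/2)$. Write $e:=\hat\theta^u-\theta$.
The following is the hypothesis of~\cite{LR19}, which is adapted
from~\cite{JM14}.

\begin{defn}[Standard distributional limit]\label{def:sdl}
A sequence of instances $(\bS,\theta)$ has a standard distributional limit if
there are a constant $\tau>0$ and a random pair $(\Theta,\Upsilon)$ such that:
\begin{enumerate}
\item[(i)] almost surely, the empirical distribution of
$(\theta_j,e_j,\bP_{jj})_{j\in[m]}$ converges weakly to the law of
$(\Theta,\tau\Upsilon^{1/2}Z,\Upsilon)$, where $Z\sim\cN(0,1)$ is independent of
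$(\Theta,\Upsilon)$;
\item[(ii)] $\|\theta\|_0/m\to\alpha:=\p[\Theta\ne0]$ and
$\|\theta\|_1/m\to\beta:=\E|\Theta|<\infty$.
\end{enumerate}
\end{defn}

As in~\cite{LR19}, statements about power presuppose $\alpha>0$. The
\emph{effective signal deficiency} is the limiting L\'evy--Prokhorov distance
from the empirical distribution of the $\bP_{jj}$ to the point mass at zero.
This distance metrizes weak convergence, so the limit is
\[
L:=\lim\Big(\inf\Big\{\epsilon>0:\frac{\#\{j:\bP_{jj}\ge\epsilon\}}m\le\epsilon\Big\}\Big)
=\inf\{\epsilon>0:\p[\Upsilon\ge\epsilon]\le\epsilon\}.
\]
Letting $\epsilon$ tend to $L$ from either side gives
\begin{equation}\label{eq:L}
\p[\Upsilon>L]\le L\le\p[\Upsilon\ge L].
\end{equation}

We follow just two counts, those of the strong signals and of the large errors:
\[
N_t:=\#\{j\in[m]:|\theta_j|>t\},\qquad B_t:=\#\{j\in[m]:|e_j|\ge t\}.
\]

\begin{lem}\label{lem:counts}
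Under a standard distributional limit, for every $t>0$, almost surely
\[
\liminf\frac{N_t}m\ge\p[|\Theta|>t],\qquad
\limsup\frac{B_t}m\le L+2\Q\Big(\frac t{\tau\sqrt L}\Big),
\]
where the last expression is $0$ if $L=0$.
\end{lem}

At $t=L^{1/4}$ the second bound equals
\[
\varepsilon_{L,\tau}:=L+2\Q\big(\tau^{-1}L^{-1/4}\big),\qquad
\varepsilon_{0,\tau}:=0 .
\]
This quantity tends to $0$ with $L$ and is nondecreasing in $\tau$. The next
lemma bounds $\tau$ when there are more samples than columns.

\begin{lem}\label{lem:moment}
Let $n\ge m+2$. For every invertible $\bS$, every $\theta$, every $\lambda\ge0$
and every $j\in[m]$,
\begin{equation}\label{eq:moment}
\E[e_j^2]\le K_n\bP_{jj},\qquad
K_n:=4\Big(\sigma^2+\frac{2\lambda\|\theta\|_1}n\Big)\Big(\frac n{n-m-1}\Big)^3 .
\end{equation}
Consequently, a standard distributional limit with $\gamma>1$ and $L>0$
satisfies
\[
\tau^2\le K:=4\Big(\sigma^2+\frac{2\lambda\beta}\gamma\Big)
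\Big(\frac\gamma{\gamma-1}\Big)^3 .
\]
\end{lem}

When $L=0$, Definition~\ref{def:sdl} does not determine $\tau$, and none of our
bounds depends on it.

\section{Baseline: the thresholded Lasso}

The two lemmas already yield \cite[Theorem~3]{LR19}, in which an oracle supplies
the threshold. This result is not needed for the knockoff filter.

\begin{thm}\label{thm:lasso}
Suppose that $(\bS,\theta)$ has a standard distributional limit with $L>0$.
Select $j$ when $|\hat\theta^u_j|\ge L^{1/4}$. Then
\[
\limsup\{\fdr+(1-\pow)\}\le
\frac{\varepsilon_{L,\tau}}{\p[|\Theta|>2L^{1/4}]}
+\frac{\p[0<|\Theta|\le2L^{1/4}]+\varepsilon_{L,\tau}}{\p[\Theta\ne0]}.
\]
For fixed $\tau$ and $\mu_\Theta$, the right side tends to $0$ with $L$. If
$\delta>1$, then $\tau$ may be replaced by $\sqrt K$, which depends only on
$\sigma,\lambda,\delta$ and $\mu_\Theta$.
\end{thm}

\section{Results for general knockoff mechanisms}

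We now apply Section~\ref{sec:overview} to the augmented model. Thus $m=2p$,
$e=\hat{\ut}^u-\ut$, and $L$ is computed from the diagonal of $\uP$. The
following is \cite[Theorem~5]{LR19}, with explicit constants.

\begin{thm}\label{thm:main}
Fix $\lambda\ge0$ and $q\in(0,1)$. Suppose that $(\uS,\ut)$ has a standard
distributional limit, with noise level $\tau$ and limiting coefficient $\uT$.
Then the knockoff filter satisfies
\[
\liminf\pow\ge1-C_{L,q,\tau,\mu_{\uT}},\qquad
C_{L,q,\tau,\mu_{\uT}}:=
\frac{\p[0<|\uT|\le3L^{1/4}]+(1+1/q)\,\varepsilon_{L,\tau}}{\p[\uT\ne0]} .
\]
If $\delta>2$,\footnote{Throughout, $\delta=\lim n/p$. Definition~1
of~\cite{LR19} also uses $\delta$ for $n/m$. On that reading $\delta>2$ is a
stronger hypothesis, so it is covered as well.}
the same bound holds with $\tau$ replaced by
\[
\bar\tau:=2\Big(\sigma^2+\frac{4\lambda\,\E|\uT|}\delta\Big)^{1/2}
\Big(\frac\delta{\delta-2}\Big)^{3/2},
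\]
and the constant then depends only on $L,q,\lambda,\sigma,\delta$ and
$\mu_{\uT}$. Both constants tend to $0$ as $L\to0$ with their other arguments
fixed.
\end{thm}

Exact $\fdr$ control uses the knockoff+ rule, which adds $1$ to the numerator
in~\eqref{eq:T} \cite{BC15,CFJL18}. The theorem holds for that rule too, since
the proof goes through with $B_t+1$ in place of $B_t$.

Inequality~\eqref{eq:count} is linear in the number of large errors, so one can
also take its expectation directly. For $n\ge2p+2$, $\theta\ne0$ and $t>0$,
Markov's inequality and \eqref{eq:moment} give
\[
\pow\ge\frac1{\|\theta\|_0}\bigg(N_{3t}-\Big(1+\frac1q\Big)
\sum_{j=1}^{2p}\Big(\frac{K_n\uP_{jj}}{t^2}\wedge1\Big)\bigg).
\]
This finite-sample bound needs no distributional limit.

Liu and Rigollet complement their theorem with a setting in which $L>0$ rules
out consistency \cite[Proposition~6]{LR19}. It requires a joint limit for each
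variable and its knockoff.

\begin{prop}\label{prop:conv}
Let $\theta\in\{0,1\}^p$, and let $\uP_{(j)}$ be the $2\times2$ principal
submatrix of $\uP$ on $\{j,j+p\}$. Suppose that, almost surely, the empirical
distribution of $(\theta_j,e_j,e_{j+p},\uP_{(j)})_{j\in[p]}$ converges weakly to
the law of $(\Theta,U,V,\bU)$. Here $\bU$ is almost surely nonsingular,
$(U,V)\sim\cN(0,\tau^2\bU)$ given $\bU$ for a constant $\tau>0$, and $\Theta$ is
independent of $(U,V,\bU)$ with $a:=\p[\Theta=1]>0$. If
$q<aL\,\Q^2\big(1/(\tau\sqrt L)\big)$, then $\limsup\pow\le1/2$.
\end{prop}

In~\cite{LR19} the independence of $\Theta$ comes from a uniformly random
support, and the statement has $3/4$ in place of $1/2$ and $\sigma$ in place of
$\tau$. The proof there relies tacitly on two conditions. One is
$\tau\ge\sigma$, which would follow from \eqref{eq:replica}. The other is that
$|1+U|-|V|$ has no atom at $1$, which is the nonsingularity of $\bU$. Under
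these conditions Proposition~\ref{prop:conv} implies their statement. We do not
claim to remove them, and Theorem~\ref{thm:main} uses neither.

\appendix

\section{Proofs in Section~\ref{sec:overview}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:counts}]
The count $N_t$ is defined by an open set and $B_t$ by a closed set. Apply the
portmanteau theorem, and note that by \eqref{eq:L},
\[
\p[\tau\Upsilon^{1/2}|Z|\ge t]\le\p[\Upsilon>L]+\p[\tau\sqrt L\,|Z|\ge t]
\le L+2\Q\big(t/(\tau\sqrt L)\big).\qedhere
\]
\end{proof}

The next proof uses the following general inequality, which comes from
integrating by parts twice (\cite{Ste81}; in this form,
\cite[Theorem~2.1]{BZ21} and Cauchy--Schwarz). Let
$x\sim\cN(\mu,\rho^{-1}\bI_n)$, and let $f:\R^n\to\R^n$ be weakly differentiable
with Jacobian $\bJ$. Whenever the right side is finite,
\begin{equation}\label{eq:stein}
\E\big[(\rho(x-\mu)^\top f(x)-\tr\bJ(x))^2\big]
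\le\rho\,\E\|f(x)\|^2+\E\|\bJ(x)\|_F^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Put $h:=\hat\theta-\theta$, $r:=\bY-\bX\hat\theta=\xi-\bX h$,
$k:=\|\hat\theta\|_0$ and $\rho:=\bP_{jj}$. Let $x$ be column $j$ of $\bX$.
Condition on $\xi$ and on the other columns, whose span $W$ has dimension $m-1$
almost surely. By Gaussian conditioning, $x\sim\cN(\mu,\rho^{-1}\bI_n)$ with
$\mu\in W$, and $\rho(x-\mu)$ is column $j$ of $\bX\bP$. Therefore
\begin{equation}\label{eq:ej}
(n-k)e_j=\rho(x-\mu)^\top r+(n-k)h_j .
\end{equation}

{\bf Two elementary bounds.}
Optimality gives $\bX^\top r=n\lambda z$ for a subgradient $z$ of $\|\cdot\|_1$
at $\hat\theta$, so $r^\top\bX h\ge-n\lambda\|\theta\|_1$. Expanding
$\|\xi\|^2=\|r+\bX h\|^2$ yields
\begin{equation}\label{eq:basic}
\|r\|^2+\|\bX h\|^2\le R^2:=\|\xi\|^2+2n\lambda\|\theta\|_1 ,
\end{equation}
where $R$ does not depend on $x$. Next let
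$\omega:=\operatorname{dist}(x,W)^{-2}$. Since $\bX v\in v_jx+W$ and
$\rho/\omega\sim\chi^2_{n-m+1}$,
\begin{equation}\label{eq:omega}
v_j^2\le\omega\|\bX v\|^2\quad\text{for all }v\in\R^m,
\qquad \E\,\omega=\frac\rho{n-m-1}.
\end{equation}

{\bf The derivative of the residual.}
For $x\notin W$ the design has full rank, so $\hat\theta$ is unique and
continuous in $x$. If it has sign vector $s$ and support $S$, then
$\hat\theta_{S^c}=0$ and $\bX_S^\top r=n\lambda s_S$. For each fixed $s$, these
linear equations define a residual $r^s(x)$ that is rational in $x$ with no
poles outside $W$. Almost every line parallel to a coordinate axis misses $W$.
On such a line, any two of the finitely many $r^s$ either coincide or meet at
finitely many points. The continuous function $r$ is therefore piecewise
rational on the line, and away from finitely many points it may be
differentiated with $s$ held fixed. Doing so gives
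\[
dr=-h_j\,dx-\bX_S\,dh_S,\qquad \bX_S^\top dr=-(r^\top dx)\,u ,
\]
where $u$ is the $j$th basis vector restricted to $S$ (zero if $j\notin S$). Let
$\bH$ be the orthogonal projection onto the range of $\bX_S$, which has rank
$k$. The first equation determines $(\bI-\bH)\,dr$ and the second determines
$\bH\,dr$. Hence the Jacobian of $r$ is
\[
\bJ=-h_j(\bI-\bH)-b\,r^\top,\qquad b:=\bX_S(\bX_S^\top\bX_S)^{-1}u .
\]
We have $b=\bX v$ for a vector $v$ with $v_j=\|b\|^2$, so $\|b\|^2\le\omega$
by~\eqref{eq:omega}. Using $(\bI-\bH)b=0$, \eqref{eq:basic}
and~\eqref{eq:omega}, we get
\[
\|\bJ\|_F^2=(n-k)h_j^2+\|b\|^2\|r\|^2\le n\omega R^2,\qquad
(b^\top r)^2\le\omega R^2 .
\]
Thus $r$ is bounded, is locally absolutely continuous on almost every
axis-parallel line, and satisfies $\E\|\bJ\|_F^2<\infty$. Integration by parts
along those lines shows that $\bJ$ is its weak Jacobian, so \eqref{eq:stein}
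applies to $f=r$.

{\bf The second moment.}
Since $\tr\bJ=-(n-k)h_j-b^\top r$, equation \eqref{eq:ej} reads
\[
(n-k)e_j=\big[\rho(x-\mu)^\top r-\tr\bJ\big]-b^\top r .
\]
As $k\le m$, inequality \eqref{eq:stein} gives, still conditionally,
\[
(n-m)^2\,\E[e_j^2]\le2\rho R^2+2(n+1)R^2\,\E\,\omega\le\frac{4n\rho R^2}{n-m-1}.
\]
Removing the conditioning, with $\E R^2=n^2\sigma^2+2n\lambda\|\theta\|_1$,
proves \eqref{eq:moment}.

{\bf The bound on $\tau$.}
Divide \eqref{eq:moment} by $\bP_{jj}\vee1$ and average over $j$. On the left,
$e_j^2/(\bP_{jj}\vee1)$ is a nonnegative continuous function of
$(e_j,\bP_{jj})$. On the right, $K_n\to K$ and $\bP_{jj}\wedge1$ is a bounded
continuous function of $\bP_{jj}$. Weak convergence and Fatou's lemma therefore
give $\tau^2\,\E[\Upsilon\wedge1]\le K\,\E[\Upsilon\wedge1]$. If $L>0$, this
expectation is positive by~\eqref{eq:L}.
\end{proof}

\noindent{\it Remark.}
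A reader who grants \eqref{eq:replica}, as \cite{LR19} does, needs
only~\eqref{eq:basic}. Applied with design $\bS^{1/2}$, noise $\tau\bZ$ and
$\mathsf d\lambda$ in place of $n\lambda$, it gives
$\|\bS^{1/2}(\eta-\theta)\|^2\le\tau^2\|\bZ\|^2+2\mathsf d\lambda\|\theta\|_1$.
Since $\mathsf d\le n/(n-m)$, we get
$\tau^2\le\sigma^2+\tau^2/\gamma+2\lambda\beta/(\gamma-1)$, which bounds $\tau$
for every $\gamma>1$. The rest of the proof above serves to make the bound
unconditional.

\section{Proof of Theorem~\ref{thm:lasso}}

Let $t=L^{1/4}$. Let $F$ be the number of false discoveries, and let $M$ be the
number of unselected indices with $|\theta_j|>2t$. Indices of either kind have
$|e_j|\ge t$, so $F+M\le B_t$. Hence $\tp\ge N_{2t}-B_t$. When $N_{2t}>0$, the
proportion of false discoveries is at most
\[
\frac F{(F+N_{2t}-M)\vee1}\le\frac{F+M}{F+N_{2t}}\le\frac{B_t}{N_{2t}} .
\]
Lemma~\ref{lem:counts} now bounds both error proportions almost surely in the
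limit. They lie in $[0,1]$, so the reverse Fatou lemma bounds their
expectations. The last assertion follows from Lemma~\ref{lem:moment}.\qed

\section{Proof of Theorem~\ref{thm:main}}

{\bf The counting inequality.}
Fix $t>0$ and write $N=N_{3t}$ and $B=B_t$. All but at most $B$ indices
$j\in[p]$ have both $|e_j|<t$ and $|e_{j+p}|<t$. For such an index,
$\Delta_j=|\theta_j+e_j|-|e_{j+p}|$ exceeds $-t$, and it exceeds $t$ if
$|\theta_j|>3t$. Thus
\[
\#\{j:\Delta_j\le-t\}\le B,\qquad \#\{j:\theta_j\ne0,\ \Delta_j\ge t\}\ge N-B .
\]
If $B<q(N-B)$, then $\cD$ has a smallest element $t'\ge t$. The two counts
in~\eqref{eq:T} are the same at $t'$ as at $t$, so $T\le t'$ and $\tp\ge N-B$.
Otherwise $N-B-B/q\le0$. In both cases $\tp\ge N-(1+1/q)B$, which
is~\eqref{eq:count}.

\medskip
\noindent{\bf The limit.}
Divide \eqref{eq:count} by $\|\theta\|_0=\|\ut\|_0$. By Lemma~\ref{lem:counts},
Definition~\ref{def:sdl}(ii) and Fatou's lemma,
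\[
\liminf\pow\ge
\frac{\p[|\uT|>3t]-(1+1/q)\big(L+2\Q(t/(\tau\sqrt L))\big)}{\p[\uT\ne0]} .
\]
Take $t=L^{1/4}$ if $L>0$, and let $t\downarrow0$ if $L=0$. This is the first
bound. If $\delta>2$ and $L>0$, Lemma~\ref{lem:moment} with $\gamma=\delta/2$
gives $\tau\le\bar\tau$. The constant is nondecreasing in $\tau$ and vanishes
when $L=0$, so the second bound follows. Both constants tend to $0$ with $L$,
because $\varepsilon_{L,\tau}$ and $\p[0<|\uT|\le3L^{1/4}]$ do.\qed

\section{Proof of Proposition~\ref{prop:conv}}

We follow the plan of \cite[Appendix~D]{LR19}. The symmetry of $\uS$ gives
$\uP_{jj}=\uP_{j+p,j+p}$. Hence $\bU_{11}=\bU_{22}$, and $\p[\bU_{11}\ge L]\ge L$
as in~\eqref{eq:L}. Given $\bU$, the pair $(U,V)$ is centered Gaussian and
exchangeable, with $|U|\ne|V|$ almost surely. Put $D:=|1+U|-|V|$. Conditionally
on $\bU$,
\[
\p[D<-1]\ge\p[U<-1,\,|V|>|U|]=\tfrac14\,\p[|U|>1,\,|V|>1]
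\ge\tfrac14\,\p[|U|>1]^2=\Q^2\Big(\frac1{\tau\sqrt{\bU_{11}}}\Big).
\]
The second inequality is a case of \v Sid\'ak's inequality~\cite{Sid67}. To see
it directly, change the sign of $V$ if needed so that the correlation is
nonnegative. Then $U$ and $V$ are i.i.d.\ given a common Gaussian summand, and
Jensen's inequality applies.

It follows that, almost surely,
\[
\liminf\frac{\#\{j:\Delta_j<-1\}}p\ge a\,\p[D<-1]
\ge aL\,\Q^2\Big(\frac1{\tau\sqrt L}\Big)>q .
\]
The denominator in \eqref{eq:T} is at most $p$, so $T>1$ for all large $p$.
Since $D\ge1$ forces $|U|\ge|V|$, we get
$\limsup\tp/\|\theta\|_0\le\p[D\ge1]\le1/2$ almost surely. The reverse Fatou
lemma completes the proof.\qed

\begin{thebibliography}{CMW23}

\bibitem[BC15]{BC15}
R.~F. Barber and E.~J. Cand\`es.
Controlling the false discovery rate via knockoffs.
\emph{Ann. Statist.}, 43(5):2055--2085, 2015.

\bibitem[BZ21]{BZ21}
P.~C. Bellec and C.-H. Zhang.
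Second order Stein: SURE for SURE and other applications in high-dimensional
inference. \emph{Ann. Statist.}, 49(4), 2021. Numbering as in arXiv:1811.04121.

\bibitem[BZ23]{BZ23}
P.~C. Bellec and C.-H. Zhang.
Debiasing convex regularized estimators and interval estimation in linear
models. \emph{Ann. Statist.}, 51(2):391--436, 2023. Numbering as in
arXiv:1912.11943.

\bibitem[CFJL18]{CFJL18}
E.~Cand\`es, Y.~Fan, L.~Janson and J.~Lv.
Panning for gold: model-X knockoffs for high-dimensional controlled variable
selection. \emph{J. R. Stat. Soc. Ser. B}, 80(3):551--577, 2018.

\bibitem[CMW23]{CMW23}
M.~Celentano, A.~Montanari and Y.~Wei.
The Lasso with general Gaussian designs with applications to hypothesis testing.
\emph{Ann. Statist.}, 51(5), 2023. arXiv:2007.13716.

\bibitem[FDLL20]{FDLL20}
Y.~Fan, E.~Demirkaya, G.~Li and J.~Lv.
RANK: large-scale inference with graphical nonlinear knockoffs.
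\emph{J. Amer. Statist. Assoc.}, 115, 2020. arXiv:1709.00092.

\bibitem[JM14]{JM14}
A.~Javanmard and A.~Montanari.
Hypothesis testing in high-dimensional regression under the Gaussian random
design model: asymptotic theory.
\emph{IEEE Trans. Inform. Theory}, 60(10), 2014. arXiv:1301.4240.

\bibitem[KLM20]{KLM20}
Z.~T. Ke, J.~S. Liu and Y.~Ma.
Power of knockoff: the impact of ranking algorithm, augmented design, and
symmetric statistic. arXiv:2010.08132, 2020.

\bibitem[LR19]{LR19}
J.~Liu and P.~Rigollet.
Power analysis of knockoff filters for correlated designs.
In \emph{Advances in Neural Information Processing Systems 32}, 2019.
Numbering as in arXiv:1910.12428.

\bibitem[\v Sid67]{Sid67}
Z.~\v Sid\'ak.
Rectangular confidence regions for the means of multivariate normal
distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\bibitem[SJ22]{SJ22}
A.~Spector and L.~Janson.
Powerful knockoffs via minimizing reconstructability.
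\emph{Ann. Statist.}, 50(1), 2022. arXiv:2011.14625.

\bibitem[Ste81]{Ste81}
C.~M. Stein.
Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.}, 9(6):1135--1151, 1981.

\bibitem[WBC17]{WBC17}
A.~Weinstein, R.~Barber and E.~Cand\`es.
A power and prediction analysis for knockoffs with Lasso statistics.
arXiv:1712.06465, 2017.

\bibitem[WJ20]{WJ20}
W.~Wang and L.~Janson.
A power analysis of the conditional randomization test and knockoffs.
arXiv:2010.02304, 2020.

\end{thebibliography}
\end{document}
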